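\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assu}{Assumption}[section]
\newtheorem{example}{Example}[section]
\def\RR{\mathbb R}
\def\EE{\mathcal E}
\def\BE{\mathbb E}
\def\BP{\mathbb P}
\def\SS{\mathbb S}
\def\OV{\overline V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\law}{\operatorname{law}}

\title{Consensus-Based Optimization on Hypersurfaces:\\ Consensus Formation and Uniform-in-Time Mean-Field Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the mean-field limit of Consensus-Based Optimization on a closed hypersurface of $\RR^d$ over the whole time axis. The estimate of Fornasier, Huang, Pareschi and S\"unnen has a constant that grows exponentially with the time horizon. We prove that, if the drift and the noise satisfy $2\lambda>(d-2)\sigma^2$, then the limit is uniform in time if and only if the mean-field solution concentrates at a point. In that case Lipschitz observables converge with the optimal mean square error $O(N^{-1})$. The condition on the noise involves neither the cost function, nor the weight parameter $\alpha$, nor the curvature. It is sharp in the sense that on the sphere no nontrivial solution concentrates when $2\lambda<(d-2)\sigma^2$. Under a condition on the Hessian at the global minimizer, we show that concentration occurs for all large $\alpha$, on every hypersurface and with no smallness assumption on the initial variance.
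\end{abstract}

\section{Introduction}

Consensus-Based Optimization (CBO) is a derivative-free method for global optimization, introduced in Refs.~\cite{PTTM,CCTT}. A swarm of particles is attracted by a weighted average of its own positions and is perturbed by a noise that fades as the swarm contracts. Convergence is usually analyzed for the limit of infinitely many particles \cite{CCTT,FHPS2,FKR}, and it is a statement about large times. To transfer it to a fixed finite swarm, one wants a mean-field approximation that does not deteriorate with time.

The present work addresses this question for the model of Fornasier, Huang, Pareschi and S\"unnen \cite{FHPS}, which is designed to minimize a cost $\EE$ over a hypersurface $\Gamma\subset\RR^d$. Let $\gamma$ be the signed distance to $\Gamma$, let $P=I-\nabla\gamma\nabla\gamma^T$ be the tangential projection, and set
\[
b(v,m)=-\lambda P(v)(v-m)-\frac{\sigma^2}{2}|v-m|^2\Delta\gamma(v)\nabla\gamma(v),\qquad \Sigma(v,m)=\sigma|v-m|P(v).
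\]
The particles solve
\begin{equation}\label{particles}
dV^i_t=b(V^i_t,M(\rho^N_t))\,dt+\Sigma(V^i_t,M(\rho^N_t))\,dB^i_t,\qquad \rho^N_t=\frac1N\sum_{i=1}^N\delta_{V^i_t},
\end{equation}
where the $B^i$ are independent Brownian motions in $\RR^d$ and the $V^i_0$ are i.i.d.\ with law $\rho_0\in\mathcal P(\Gamma)$. The consensus point, denoted by $v_{\alpha,\EE}$ in Ref.~\cite{FHPS}, is
\[
M(\mu)=\frac{\int_\Gamma v\,\omega\,d\mu}{\int_\Gamma\omega\,d\mu},\qquad \omega=e^{-\alpha\EE}.
\]
The mean-field dynamics, coupled synchronously to \eqref{particles}, is
\begin{equation}\label{meanfield}
d\OV^i_t=b(\OV^i_t,M(\rho_t))\,dt+\Sigma(\OV^i_t,M(\rho_t))\,dB^i_t,\qquad \OV^i_0=V^i_0,\quad \rho_t=\law(\OV^i_t).
\end{equation}
For Lipschitz $\EE$, both systems have unique strong solutions, which stay on $\Gamma$ \cite[Theorems 2.1 and 2.2]{FHPS}. The main theorem of that paper \cite[Theorem 3.1]{FHPS} states that
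\begin{equation}\label{old}
\BE|V^i_t-\OV^i_t|^2\le CT(1+CTe^{CT})\frac1N,\qquad 0\le t\le T.
\end{equation}
Its consequence for observables is a bound of the same order on the mean square of $\int\phi\,d(\rho^N_t-\rho_t)$. These estimates carry no information beyond times of order $\log N$.

We say that $\rho_t$ \emph{reaches consensus} if its variance tends to zero as $t\to\infty$. Our main result, Theorem \ref{thmmain}, is the following alternative, valid whenever
\begin{equation}\label{noise}
2\lambda>(d-2)\sigma^2.
\end{equation}
If $\rho_t$ reaches consensus, then for every Lipschitz function $\phi$
\begin{equation}\label{new}
\sup_{t\ge0}\BE\Big|\int_\Gamma\phi\,d\rho^N_t-\int_\Gamma\phi\,d\rho_t\Big|^2\le\frac{C\Lip(\phi)^2}{N}.
\end{equation}
The analogous bounds hold for all higher moments and for the joint law of $k$ particles. The left-hand side of \eqref{old} tends to zero uniformly in time at an algebraic rate. On the sphere, for $d\ge4$ and $2\lambda>(d-1)\sigma^2$, it is at most $C/N$ for all times. If instead $\rho_t$ does not reach consensus, then both errors are bounded below at large times by a constant independent of $N$, for all large $N$.

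Two further results concern consensus itself. Theorem \ref{thmalpha} proves it for all large $\alpha$, under an $\alpha$-independent condition at the minimizer. Theorem \ref{thmsharp} shows that on the sphere it is impossible, except for Dirac data, when $2\lambda<(d-2)\sigma^2$.

Let us explain informally where \eqref{noise} comes from. If the consensus point is frozen at $z\in\Gamma$, the $p$-th moment of the distance to $z$ decays when $2\lambda>(d-3+p)\sigma^2$. The actual consensus point moves, and is pushed off $\Gamma$ by the curvature, by an amount of the order of the variance. For $p\le2$ the variance is controlled by the $p$-th moment, so the feedback on that moment is of higher order when $p>1$. Condition \eqref{noise} says that such a $p$ exists. The proof has to deal with the degeneracy of the noise at the consensus point, with the lack of contraction far from it, and with the fact that all Dirac masses are equilibria.

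For CBO in $\RR^d$, estimates on bounded time intervals are given in Refs.~\cite{FKR,GHV}. Gerber, Hoffmann, Kim and Vaes \cite{GHKV} proved a uniform-in-time estimate for bounded Lipschitz costs when $\sigma$ is below a threshold that is exponentially small in $\alpha(\sup\EE-\inf\EE)$. Uniform estimates are also known for rescaled, truncated, regularized and kinetic variants \cite{HK,BEZ,CLS,HHK}. On manifolds, the mean-field estimates for CBO that we know of are restricted to bounded time intervals \cite{FHPS,FHPS2,HKKKY}; see also Ref.~\cite{HKP} for an intrinsic model. For the noiseless and unweighted Kuramoto model on the sphere, Chen, Lin and Parmaksiz \cite{CLP} obtained uniform stability at synchronizing solutions and uniform Wasserstein estimates.

Several ideas below come from earlier work. The treatment of the difference between the weighted and the plain mean as a higher order term is from Ref.~\cite{GHKV}. A splitting of the time axis at a time of order $\log N$ is used in Ref.~\cite{CLP}, and the propagation of errors through linear equations in Refs.~\cite{DT,BEZ}. Contraction in a weighted gradient norm is in the spirit of Ref.~\cite{HM}, and the evolution of $\int\omega\,d\rho_t$ was first exploited in Ref.~\cite{CCTT}.

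The paper proceeds as follows. Section \ref{sec:stab} contains the stability estimates, Section \ref{sec:cons} studies the formation of consensus, and Section \ref{sec:MF} proves the uniform mean-field limit.

\section{Stability estimates}\label{sec:stab}

The following hypotheses are in force throughout.

\begin{assu}\label{assu}
The hypersurface $\Gamma\subset\RR^d$, $d\ge2$, is smooth, compact, connected and without boundary. The cost $\EE$ is Lipschitz on $\Gamma$, and $\alpha,\lambda,\sigma>0$.
\end{assu}

We write $n=d-1$, $\la\mu,f\ra=\int f\,d\mu$, $\bar\mu=\la\mu,v\ra$ and $\Var(\mu)=\la\mu,|v-\bar\mu|^2\ra$. For $z\in\Gamma$ we set $r_z(v)=|v-z|$, and we drop the index when $z$ is clear. The norm of $L^q(\Omega)$ is $\|\cdot\|_q$. The flow $\rho_0\mapsto\rho_t$ of \eqref{meanfield} is denoted by $\Phi_t$. Positive constants $C,c$ may depend on the data in Assumption \ref{assu} and on exponents, but not on $N$, on $z$ or on time. Constants $C_T$ may also depend on a horizon $T$.

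Given a continuous path $m_t\in\operatorname{conv}\Gamma$, the \emph{linear dynamics driven by $m$} is
\begin{equation}\label{linear}
dX_t=b(X_t,m_t)\,dt+\Sigma(X_t,m_t)\,dB_t,\qquad X_t\in\Gamma.
\end{equation}
For deterministic $m$ we write $Q_{s,t}f(x)=\BE[f(X_t)\,|\,X_s=x]$. The generator at time $t$ is $L_{m_t}$, where
\[
L_mf=-\lambda(v-m)\cdot\nabla_\Gamma f+\frac{\sigma^2}2|v-m|^2\Delta_\Gamma f.
\]

\subsection{Estimates on bounded time intervals}

Since $\omega$ is Lipschitz and bounded below, the Lipschitz functions $\psi_0=\omega$ and $\psi_l=v^l\omega$ satisfy
\begin{equation}\label{Mlip}
|M(\mu)-M(\mu')|\le C\sum_{l=0}^d|\la\mu-\mu',\psi_l\ra|,\qquad |M(\mu)-z|\le C\la\mu,r_z\ra.
\end{equation}
For any $z\in\Gamma$, with $\omega_z=\omega-\omega(z)$, we have the identity
\begin{equation}\label{cov}
M(\mu)-\bar\mu=\frac{\la\mu,(v-z)\omega_z\ra-\la\mu,v-z\ra\la\mu,\omega_z\ra}{\la\mu,\omega\ra}.
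\end{equation}
The mean of $\rho_t$ has velocity $F(\rho_t)$, where $F(\mu)=\la\mu,b(\cdot,M(\mu))\ra$. Put $b_z(v,m)=b(v,m)+\lambda P(z)(v-m)$. Then
\begin{equation}\label{F}
F(\mu)=\lambda P(z)(M(\mu)-\bar\mu)+\la\mu,b_z(\cdot,M(\mu))\ra,
\end{equation}
and
\begin{equation}\label{bz}
|b_z|\le C(r_z+|m-z|)^2,\qquad |\nabla_vb_z|+|\nabla_mb_z|\le C(r_z+|m-z|).
\end{equation}

Let $z_\mu$ be a point of $\Gamma$ nearest to $\bar\mu$. Then $|z_\mu-\bar\mu|^2\le\Var(\mu)$, so that $\la\mu,r_{z_\mu}^2\ra\le2\Var(\mu)$. The vector $\bar\mu-z_\mu$ is normal to $\Gamma$ at $z_\mu$, and $\nabla\gamma(x)\cdot(x-y)=O(|x-y|^2)$ for $x,y\in\Gamma$. Together with \eqref{Mlip}--\eqref{bz} for $z=z_\mu$, this gives
\begin{equation}\label{quad}
|\bar\mu-z_\mu|+|M(\mu)-\bar\mu|+|F(\mu)|\le C\Var(\mu).
\end{equation}

The coefficients $b$ and $\Sigma$ are Lipschitz on $\Gamma\times\operatorname{conv}\Gamma$. Let $X,X'$ solve \eqref{linear} with the same Brownian motion and with adapted paths $m,m'$. The Burkholder--Davis--Gundy, Minkowski and Gronwall inequalities give, for $q\ge2$ and $t\le T$,
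\begin{equation}\label{stab}
\Big\|\sup_{s\le t}|X_s-X'_s|\Big\|_q^2\le C_T\Big(\|X_0-X_0'\|_q^2+\int_0^t\|m_s-m_s'\|_q^2\,ds\Big).
\end{equation}
We may take $X'\equiv m'\equiv z$ here, which bounds the moments of $r_z(X_t)$. In particular, by \eqref{Mlip} and Gronwall's inequality,
\begin{equation}\label{growth}
\la\Phi_t\mu,r_z^2\ra+|M(\Phi_t\mu)-z|^2\le C_T\la\mu,r_z^2\ra,\qquad \Var(\Phi_t\mu)\le C_T\Var(\mu),\qquad t\le T.
\end{equation}

The next lemma is Sznitman's coupling estimate \cite{Sz}, with the dependence on the variance made explicit.

\begin{lemma}\label{lemfinite}
Start \eqref{particles} from a deterministic configuration with empirical measure $\mu$. Let $Y^i$ solve \eqref{linear} with $m_t=M(\Phi_t\mu)$, $B=B^i$ and $Y^i_0=V^i_0$. Then, for $q\ge2$, $t\le T$ and every $1$-Lipschitz function $f$,
\[
\max_i\Big\|\sup_{s\le T}|V^i_s-Y^i_s|\Big\|_q+\|\la\rho^N_t-\Phi_t\mu,f\ra\|_q\le C_T\sqrt{\Var(\mu)/N}.
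\]
For i.i.d.\ initial data the same holds with $\OV^i$, $\rho_t$ and $1$ in place of $Y^i$, $\Phi_t\mu$ and $\Var(\mu)$.
\end{lemma}

\begin{proof}
The $Y^i$ are independent, and the average of their laws at time $t$ is $\Phi_t\mu$. Take $z=z_\mu$. The Marcinkiewicz--Zygmund inequality, \eqref{stab} and \eqref{growth} yield
\[
\Big\|\frac1N\sum_if(Y^i_t)-\la\Phi_t\mu,f\ra\Big\|_q^2\le\frac C{N^2}\sum_i\|r(Y^i_t)\|_q^2\le\frac{C_T\Var(\mu)}N.
\]
Hence $\|\la\rho^N_t-\Phi_t\mu,f\ra\|_q\le\max_i\|V^i_t-Y^i_t\|_q+C_T\sqrt{\Var(\mu)/N}$. By \eqref{Mlip}, the same bound holds up to a constant for $\|M(\rho^N_t)-m_t\|_q$. We insert it in \eqref{stab} and apply Gronwall's inequality. The i.i.d.\ case is identical, using only that $r$ is bounded.
\end{proof}

\subsection{Contraction for the linear dynamics \eqref{linear}}

We first construct a function that controls the time spent far from a point $z$.

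\begin{lemma}\label{lemU}
For every sufficiently small $\varrho>0$ there are $\eta_0\in(0,\varrho/2)$ and $C$ such that the following holds. For each $z\in\Gamma$ there is a function $U\ge0$ with $\|U\|_{C^2}\le C$, which vanishes on $\{r_z\le\varrho\}$ and satisfies $L_mU\le-1$ on $\{r_z\ge3\varrho\}$ whenever $|m-z|\le\eta_0$.
\end{lemma}

\begin{proof}
The operator $L_z$ is uniformly elliptic on the smooth domain $\{r_z>\varrho\}$. Each component of this domain has nonempty boundary, because $\Gamma$ is connected. Solve $L_zU_0=-2$ there with zero boundary values. Then $U_0\ge0$ by the maximum principle. Multiply $U_0$ by a cutoff equal to $0$ on $\{r_z\le3\varrho/2\}$ and to $1$ on $\{r_z\ge2\varrho\}$. The resulting function has the stated properties for all centers in a neighborhood of $z$, and we conclude by compactness of $\Gamma$.
\end{proof}

On $\Gamma$ we have $\nabla_\Gamma r^2=2P(v)(v-z)$, $|\nabla_\Gamma r^2|^2=4r^2(1+O(r^2))$ and $\Delta_\Gamma r^2=2n+O(r^2)$. Let $|m-z|\le\eta$ and $\kappa>0$. For $R=(r^2+\eta^2)^{1/2}$, and also for $R=r$ on the set $\{r\ge\eta\}$, it follows that
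\begin{equation}\label{taylor}
L_mR^\kappa=\kappa R^\kappa\Big(-\lambda+\frac{\sigma^2}2(n+\kappa-2)+O\big(R^2+\eta/R\big)\Big).
\end{equation}
From now on, except in Sections \ref{sec:alpha} and \ref{sec:sharp}, we assume \eqref{noise} and fix an exponent $p$ with
\begin{equation}\label{p}
1<p<2,\qquad 2\lambda>(n+p-2)\sigma^2.
\end{equation}

\begin{lemma}\label{lemLyap}
If $|m_u-z|\le\eta$ for $s\le u\le t$, then $Q_{s,t}r^p\le Ce^{-c(t-s)}r^p+C\eta^p$.
\end{lemma}

\begin{proof}
Let $R=(r^2+\eta^2)^{1/2}$ and $|m-z|\le\eta$. By \eqref{taylor}, \eqref{p} and Young's inequality, we can fix a small $\varrho$ such that
\[
L_mR^p\le-cR^p+C\eta^p\qquad\text{on }\{R\le5\varrho\}.
\]
Take $U$ and $\eta_0$ from Lemma \ref{lemU}. We may assume $0<\eta\le\eta_0$, since the claim is trivial for larger $\eta$ and follows by a limit for $\eta=0$.

Let $\chi$ be smooth, concave and nondecreasing, equal to the identity on $[0,(4\varrho)^p]$ and constant on $[(5\varrho)^p,\infty)$. Set $W=\chi(R^p)+\varepsilon U$, which is comparable to $R^p$. On $\{r\le3\varrho\}$ we have
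\[
L_mW\le-cR^p+C\eta^p+C\varepsilon\mathbf 1_{\{r\ge\varrho\}}.
\]
On $\{r\ge3\varrho\}$ concavity gives $L_mW\le\chi'(R^p)L_mR^p-\varepsilon\le C\eta^p-\varepsilon$. For a small fixed $\varepsilon$ we obtain $L_mW\le-cW+C\eta^p$ on $\Gamma$, and It\^o's formula concludes the proof.
\end{proof}

For a Lipschitz function $f$ on $\Gamma$, let $|\nabla f|(x)=\limsup_{y\to x}|f(x)-f(y)|/|x-y|$. Given $z\in\Gamma$ and a length $\ell\in(0,1]$, define
\[
[f]_\ell=\sup_\Gamma\frac{|\nabla f|}{(1+r/\ell)^{p-1}}.
\]
The geodesic and Euclidean distances on $\Gamma$ are comparable, so integration along a geodesic gives
\begin{equation}\label{incr}
|f(x)-f(y)|\le C[f]_\ell\,|x-y|\Big(1+\frac{r(x)+r(y)}\ell\Big)^{p-1}.
\end{equation}
We shall also use that
\begin{equation}\label{small}
[f]_\ell\le\Lip(f)\le C\ell^{1-p}[f]_\ell,\qquad\text{and}\qquad |\nabla f|\le r+\ell\ \Longrightarrow\ [f]_\ell\le C\ell^{p-1}.
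\end{equation}

\begin{lemma}\label{lemcontr}
For every sufficiently large $T$ there is $\ell_0\in(0,1]$ with the following property. If $0<\ell\le\ell_0$ and $|m_t-z|\le\ell$ on $[0,T]$, then
\[
[Q_{0,t}f]_\ell\le C_T[f]_\ell\quad\text{for }t\le T,\qquad [Q_{0,T}f]_\ell\le\frac14[f]_\ell.
\]
\end{lemma}

\begin{proof}
Assume $[f]_\ell=1$. Let $X,Y$ solve \eqref{linear} from $x\ne y$ with the same Brownian motion, and put $Z=X-Y$ and $\zeta=r(X)+r(Y)+\ell$. By \eqref{incr} and H\"older's inequality,
\begin{equation}\label{holder}
|Q_{0,t}f(x)-Q_{0,t}f(y)|\le C\|Z_t\|_p\,\|\zeta_t/\ell\|_p^{p-1}.
\end{equation}
By \eqref{stab}, $\|Z_t\|_q\le C_T|x-y|$ and $\|\zeta_t\|_q\le C_T\zeta_0$ for each $q$. This proves the first claim. The second one takes three steps, in which $C$ and $c$ do not depend on $T$.

$\bullet$ \textit{Step 1: points close to $z$.} The drift and the diffusion matrix of $Z$ are
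\[
-\lambda P(X)Z+O(\zeta|Z|)\qquad\text{and}\qquad\sigma\big(|X-m|-|Y-m|\big)P(X)+O(\zeta|Z|).
\]
They are bounded by $C|Z|$, so $Z$ never vanishes. Moreover $|P(X)Z|^2=|Z|^2(1+O(\zeta))$. By It\^o's formula the drift of $|Z|^p$ equals
\[
p|Z|^{p-2}\Big(-\lambda|Z|^2+\frac{\sigma^2}2(n+p-2)\big(|X-m|-|Y-m|\big)^2+O(\zeta|Z|^2)\Big).
\]
Since $n+p-2>0$, this is at most $(-c+C\zeta)|Z|^p$ by \eqref{p}. The Cauchy--Schwarz inequality gives $\BE[\zeta_t|Z_t|^p]\le C_T\zeta_0|x-y|^p$, and hence
\[
\BE|Z_T|^p\le(e^{-cT}+C_T\zeta_0)|x-y|^p.
\]
Lemma \ref{lemLyap} gives $\|\zeta_T\|_p\le C\zeta_0$. Letting $y\to x$ in \eqref{holder}, we find
\begin{equation}\label{inner}
|\nabla Q_{0,T}f|\le C\big(e^{-cT}+C_T(r+\ell)\big)^{1/p}(1+r/\ell)^{p-1}.
\end{equation}

$\bullet$ \textit{Step 2: points with $r(x)\ge4\ell$.} Let $u(t,\cdot)=Q_{t,T}f-f(z)$. By \eqref{incr} we have $|f-f(z)|\le C\ell^{1-p}(r^p+\ell^p)$. Lemma \ref{lemLyap} then yields
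\[
|u(t,\cdot)|\le C\ell^{1-p}(e^{-cT}r^p+\ell^p),\qquad 0\le t\le1.
\]
Consider a coordinate ball around $x$ whose radius is a small fixed multiple of $r(x)$. There $|v-m_t|$ is comparable to $r(x)$, and $\partial_tu+L_{m_t}u=0$. Rescale space by $r(x)$ and leave time unchanged. The resulting equation satisfies the hypotheses of Theorem \ref{thmgrad}, with a constant independent of $x,z,\ell$ and $T$. Therefore
\begin{equation}\label{outer}
|\nabla Q_{0,T}f|\le C\big(e^{-cT}+(\ell/r)^p\big)(r/\ell)^{p-1}\qquad\text{on }\{r\ge4\ell\}.
\end{equation}

$\bullet$ \textit{Step 3: choice of the constants.} Take $T$ large, then $r_1$ so small that $C_Tr_1$ is small, and finally $\ell_0$ so small that $\ell_0/r_1$ is small. The claim follows from \eqref{inner} on $\{r\le r_1\}$ and from \eqref{outer} on $\{r\ge r_1\}$.
\end{proof}

\section{Consensus formation}\label{sec:cons}

\subsection{Consensus for concentrated data}

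We measure the spread of $\mu$ by
\[
S(\mu)=\min_{z\in\Gamma}\la\mu,r_z^p\ra,\qquad\text{so that}\qquad c\Var(\mu)\le S(\mu)\le(2\Var(\mu))^{p/2}.
\]
If $\mu$ is the empirical measure of $N$ points, the inequality $\sum_i r_i^2\le(\sum_i r_i^p)^{2/p}$ also gives
\begin{equation}\label{lp}
\Var(\mu)\le N^{2/p-1}S(\mu)^{2/p}.
\end{equation}

\begin{lemma}\label{lemstep}
For every sufficiently large $T$ there are $s_0>0$ and $N_0\ge2$ such that $S(\mu)\le s_0$ implies $S(\Phi_T\mu)\le\frac12S(\mu)$. If, in addition, $N\ge N_0$ and \eqref{particles} starts from a configuration with empirical measure $\mu$, then $\BE S(\rho^N_T)\le\frac12S(\mu)$.
\end{lemma}

\begin{proof}
Write $S=S(\mu)$ and $z=z_\mu$, and let $z'$ attain the minimum defining $S$. Then $|\bar\mu-z|\le|\bar\mu-z'|\le S^{1/p}$, which gives $\la\mu,r_z^p\ra\le3^pS$. By \eqref{quad} and \eqref{growth}, we have $|M(\Phi_t\mu)-z|\le C_TS$ for $t\le T$. Lemma \ref{lemLyap} yields
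\[
\la\Phi_T\mu,r_z^p\ra\le Ce^{-cT}S+C_TS^p\le S/16,
\]
provided $T$ is large and $s_0$ is small. For the particle system, Minkowski's inequality, Lemma \ref{lemfinite} and \eqref{lp} give
\[
\big(\BE\la\rho^N_T,r_z^p\ra\big)^{1/p}\le\big(16^{-1/p}+C_TN^{1/p-1}\big)S^{1/p}.
\]
Since $1<p<2$, the right-hand side is at most $\frac12S^{1/p}$ for large $N$.
\end{proof}

We now fix $T$ so that Lemmas \ref{lemcontr} and \ref{lemstep} both apply, and we absorb it into the constants. We decrease $\ell_0$ so that $\ell_0^p\le s_0$.

\begin{lemma}\label{lemtrap}
(i) If $S(\rho_t)\le s_0$ for some $t$, then there are $z\in\Gamma$ and $C=C(\rho_0)$ such that
\begin{equation}\label{decay}
\la\rho_t,r_z^2\ra+|M(\rho_t)-z|\le Ce^{-ct}\qquad\text{for all }t\ge0.
\end{equation}
(ii) If $N\ge N_0$ and \eqref{particles} starts from any configuration, with empirical measure $\mu$, then
\[
\BE\Big[\frac1N\sum_i\sup_{t\ge0}|V^i_t-V^i_0|\Big]\le C\sqrt{S(\mu)}.
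\]
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lemstep} and \eqref{growth}, $\Var(\rho_t)$ decays exponentially. By \eqref{quad}, the mean $\bar\rho_t$ converges exponentially to a point $z\in\Gamma$, and so does $M(\rho_t)$.

(ii) Let $S_k=S(\rho^N_{kT})$, and let $k_*$ be the first $k\ge0$ with $S_k>s_0$. The Markov property and Lemma \ref{lemstep} give $\BE[S_k\mathbf 1_{\{k\le k_*\}}]\le2^{-k}S_0$. Hence $\BP(k_*<\infty)\le2S_0/s_0$. By Lemma \ref{lemfinite}, \eqref{stab} and \eqref{growth}, the conditional expectation at time $kT$ of
\[
\frac1N\sum_i\sup_{kT\le t\le(k+1)T}|V^i_t-V^i_{kT}|
\]
is at most $C\sqrt{\Var(\rho^N_{kT})}\le C\sqrt{S_k}$. We sum over $k<k_*$, and use the boundedness of $\Gamma$ on the event $\{k_*<\infty\}$. This gives the bound $C\sum_k2^{-k/2}\sqrt{S_0}+CS_0\le C\sqrt{S_0}$.
\end{proof}

\subsection{Consensus for the particle system \eqref{particles}}

A large finite swarm reaches consensus from any starting configuration.

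\begin{theorem}\label{thmparticle}
Under Assumption \ref{assu} and \eqref{noise}, for every $N\ge N_0$ and all initial data one has $\BE\Var(\rho^N_t)\to0$ as $t\to\infty$.
\end{theorem}

\begin{proof}
Fix $s>0$. Let $\pi(x)$ be the probability that the system started at $x\in\Gamma^N$ ever enters the open set $\{S<s\}$. Continuous dependence on the initial data makes $\pi$ lower semicontinuous. Hence $\mathcal K=\{\pi=0\}$ is closed. By the Markov property, a system started in $\mathcal K$ lies in $\mathcal K$ almost surely at each later time. We show that $\mathcal K$ is empty, using the easy half of the support theorem \cite{SV}.

Let $x\in\mathcal K$, fix $i$, and let $u:[0,1]\to\RR^d$ be continuous. Add the drift $\varepsilon^{-1}u(t/\varepsilon)\,dt$ to $dB^i_t$ on $[0,\varepsilon]$. By Girsanov's theorem, the configuration at time $\varepsilon$ still lies in $\mathcal K$ almost surely. The coefficients are Lipschitz, so as $\varepsilon\to0$ it converges in $L^2$ to a deterministic configuration, which belongs to $\mathcal K$. In this limit all particles but the $i$-th are unchanged, and the $i$-th is at $y(1)$, where
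\[
\dot y=\sigma|y-M|P(y)u(t),\qquad y(0)=x^i.
\]
Here $M$ is the consensus point of the current configuration. The vector $y-M$ is a positive multiple of $y-M'$, where $M'$ is the fixed weighted mean of the other particles. So $y$ can follow any smooth curve in $\Gamma\setminus\{M'\}$, a set that is connected and dense in $\Gamma$. Consequently, any particle that is not at the consensus point can be moved to any point of $\Gamma$ without leaving $\mathcal K$.

Suppose that $\mathcal K\ne\emptyset$. Choose a configuration in $\mathcal K$ and a point $y\in\Gamma$ such that the number of particles at $y$ is maximal. By maximality, every particle not at $y$ is at the consensus point $M$. Then $M$ is a convex combination of $y$ and $M$ with positive weight on $y$, so $M=y$. All particles are therefore at $y$, and $S=0$. This contradicts the definition of $\mathcal K$.

Thus $\pi>0$ everywhere. By lower semicontinuity and compactness, the probability of entering $\{S<s\}$ before some fixed time is bounded below uniformly in $x$. The entrance time is therefore almost surely finite. Applying Lemma \ref{lemtrap}(ii) at that time, we get $\limsup_t\BE\Var(\rho^N_t)\le C\sqrt s$. Since $s$ is arbitrary, the proof is complete.
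\end{proof}

\subsection{Consensus for the mean-field dynamics \eqref{meanfield} with large $\alpha$}\label{sec:alpha}

\begin{theorem}\label{thmalpha}
Let Assumption \ref{assu} hold. Suppose that $\EE$ has a unique minimizer $v^*$ on $\Gamma$, that $v^*\in\operatorname{supp}\rho_0$, and that $\EE$ is $C^2$ near $v^*$. Let $H$ be the Hessian of $\EE|_\Gamma$ at $v^*$ and $h_*$ its smallest eigenvalue, and suppose that
\begin{equation}\label{hess}
2\lambda h_*>\sigma^2\operatorname{tr}H.
\end{equation}
Then for every $\eta>0$ there is $\alpha_0$ such that, for all $\alpha\ge\alpha_0$, the solution $\rho_t$ reaches consensus and $\sup_{t\ge0}|M(\rho_t)-v^*|\le\eta$.
\end{theorem}

\begin{proof}
Normalize $\EE(v^*)=0$ and take $r=r_{v^*}$. In this proof the constants do not depend on $\alpha\ge1$. Note that \eqref{hess} implies $h_*>0$ and $2\lambda>(d-1)\sigma^2$.

$\bullet$ \textit{Step 1: an inequality near $v^*$.} Let $\Pi$ be the nearest point projection on $\Gamma$. Near $v^*$ in $\RR^d$, define
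\[
g(v)=\nabla_\Gamma\EE(\Pi v)+h_*\gamma(v)\nabla\gamma(v).
\]
This field is $C^1$ and equals $\nabla_\Gamma\EE$ on $\Gamma$. Its derivative at $v^*$ is $H$ on the tangent space and $h_*$ on the normal line. Hence $(v-m)\cdot(g(v)-g(m))\ge(h_*-o(1))|v-m|^2$ as $v,m\to v^*$. Moreover,
\[
L_m\omega=\alpha\omega\Big(\lambda(v-m)\cdot g(v)+\frac{\sigma^2}2|v-m|^2\big(\alpha|g(v)|^2-\Delta_\Gamma\EE\big)\Big).
\]
By \eqref{hess} there is $\varrho_1>0$ such that, for $r(v)\le2\varrho_1$ and $|m-v^*|\le2\varrho_1$,
\begin{equation}\label{local}
L_m\omega-\alpha\lambda\omega\,(v-m)\cdot g(m)\ge c\alpha\omega|v-m|^2.
\end{equation}

$\bullet$ \textit{Step 2: a global test function.} Let $e_1=\min_{r\ge\varrho_1}\EE>0$. Choose $\varrho<\varrho_1/3$ so small that $\EE\le e_1/3$ on $\{r\le3\varrho\}$, and take $U$ and $\eta_0$ from Lemma \ref{lemU} with $z=v^*$. Let $\chi$ be a cutoff equal to $1$ on $\{r\le\varrho_1\}$ and supported in $\{r<2\varrho_1\}$. For $|m-v^*|\le\eta_0$, set
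\[
\varepsilon=e^{-\alpha e_1/2},\qquad\varphi=\chi\omega-\varepsilon U,\qquad\Theta=L_m\varphi-\alpha\lambda\omega\,(v-m)\cdot g(m).
\]
By \eqref{local} and the properties of $U$,
\[
\Theta\ge\begin{cases}
ce^{-\alpha e_1/3}|v-m|^2-C\varepsilon\mathbf 1_{\{r\ge\varrho\}}&\text{if }r\le3\varrho,\\
\varepsilon&\text{if }3\varrho\le r\le\varrho_1,\\
\varepsilon-C\alpha^2e^{-\alpha e_1}&\text{if }r\ge\varrho_1.
\end{cases}
\]
Since $|v-m|\ge\varrho/2$ on $\{r\ge\varrho\}$, for large $\alpha$ we have $\Theta\ge c\varepsilon|v-m|^2$ on all of $\Gamma$. For $m=M(\rho_t)$ one has $\la\rho_t,\omega(v-m)\ra=0$. Therefore
\begin{equation}\label{mono}
\frac d{dt}\la\rho_t,\varphi\ra\ge c\varepsilon\Var(\rho_t)\qquad\text{as long as }|M(\rho_t)-v^*|\le\eta_0.
\end{equation}

$\bullet$ \textit{Step 3: conclusion.} We may assume $\eta<\eta_0$. Let $e_2=\min_{r\ge\eta/2}\EE>0$. Since $v^*\in\operatorname{supp}\rho_0$, we have $\la\rho_0,\varphi\ra\ge e^{-\alpha e_2/2}$ for large $\alpha$. As $\varphi\le\omega$, any $\mu$ with $\la\mu,\varphi\ra\ge\la\rho_0,\varphi\ra$ then satisfies
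\[
|M(\mu)-v^*|\le\eta/2+Ce^{-\alpha e_2/2}\le\eta.
\]
By \eqref{mono} and continuity, $|M(\rho_t)-v^*|\le\eta$ for all $t$. Integrating \eqref{mono} gives $\int_0^\infty\Var(\rho_t)\,dt<\infty$, and Lemma \ref{lemtrap}(i) applies.
\end{proof}

\subsection{Absence of consensus for strong noise}\label{sec:sharp}

\begin{theorem}\label{thmsharp}
Let Assumption \ref{assu} hold with $\Gamma=\SS^{d-1}$, and let $2\lambda<(d-2)\sigma^2$. If $\rho_0$ is not a Dirac mass, then $\rho_t$ does not reach consensus.
\end{theorem}

\begin{proof}
On the sphere $\Var(\rho_t)=1-|\bar\rho_t|^2$, so \eqref{quad} gives $|\frac d{dt}\Var(\rho_t)|\le C\Var(\rho_t)$. In particular the variance never vanishes. Suppose that it tends to zero. After a shift of time, we may assume that
\[
\varepsilon:=\Var(\rho_0)=\max_{t\ge0}\Var(\rho_t)
\]
is as small as we wish. The constants below do not depend on $\varepsilon$.

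Set $m_t=M(\rho_t)$, $z_t=\bar\rho_t/|\bar\rho_t|$ and $r_t=|\OV_t-z_t|$. Then $|\dot z_t|+|m_t-z_t|+\BE r_t^2\le C\varepsilon$. The quantity $1-|m_t|^2$ is the variance of $\omega\rho_t/\la\rho_t,\omega\ra$, and so it is at least $c\Var(\rho_t)$. Hence
\begin{equation}\label{ell}
|\OV_t-m_t|\ge1-|m_t|\ge c\varepsilon\qquad\text{for }t\le1.
\end{equation}

Choose $\kappa\in(0,1)$ with $2\lambda<(n+\kappa-2)\sigma^2$. By \eqref{taylor} there are constants $K,\varrho>0$ such that the drift of $r_t^\kappa$ is at least $cr_t^\kappa-C\mathbf 1_{\{r_t\ge\varrho\}}$ whenever $r_t\ge K\varepsilon$. Let $f_t=(r_t^\kappa-(K\varepsilon)^\kappa)_+$. By Tanaka's formula,
\[
f_t-\int_0^t\big(cf_s-C\mathbf 1_{\{r_s\ge\varrho\}}\big)\,ds
\]
is a submartingale. We also have $\BP(r_s\ge\varrho)\le C\varepsilon$. With $\tau=\inf\{t:r_t\ge2K\varepsilon\}$, it follows that
\begin{equation}\label{blow}
\BE f_1\ge c\varepsilon^\kappa\BP(\tau\le1)-C\varepsilon,\qquad \BE f_t\ge\BE f_1+\int_1^t(c\,\BE f_s-C\varepsilon)\,ds\quad(t\ge1).
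\end{equation}

It remains to bound $\BP(\tau\le1)$ from below, and for this we may condition on $\tau>0$. Let $e$ be a unit vector orthogonal to $z_0$, and put $J_t=e\cdot\OV_t/\varepsilon$. Up to time $\tau\wedge1$, both $J$ and its drift are bounded by a constant $K'$. By \eqref{ell}, its quadratic variation grows at a rate at least $c'>0$. For a large constant $\Lambda$, the process $e^{-c'\Lambda^2t/4}\cosh(\Lambda J_t)$ stopped at $\tau\wedge1$ is thus a submartingale. Consequently
\[
1\le\cosh(\Lambda K')\big(\BP(\tau\le1)+e^{-c'\Lambda^2/4}\big),
\]
and taking $\Lambda$ large gives $\BP(\tau\le1)\ge c$. Since $\kappa<1$, for small $\varepsilon$ the inequalities \eqref{blow} force $\BE f_t\to\infty$. This is impossible because $f_t$ is bounded.
\end{proof}

\section{Mean-field limit}\label{sec:MF}

We can now state the main result. Below, $W_1$ is the Wasserstein distance on $\Gamma^k$ for the cost $\sum_{i\le k}|x^i-y^i|$.

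\begin{theorem}\label{thmmain}
Let Assumption \ref{assu} hold, let $2\lambda>(d-2)\sigma^2$, and let $\rho_0\in\mathcal P(\Gamma)$.

\smallskip\noindent
\textup{(I)} Suppose that $\rho_t$ reaches consensus. Then there are constants $C_q$, $C$ and $\theta>0$, independent of $N$, such that for all $N\ge1$, $q\ge2$, $k\le N$ and all Lipschitz functions $\phi$,
\begin{align}
\sup_{t\ge0}\|\la\rho^N_t-\rho_t,\phi\ra\|_q&\le C_q\Lip(\phi)N^{-1/2},\label{main1}\\
\sup_{t\ge0}W_1\big(\law(V^1_t,\dots,V^k_t),\rho_t^{\otimes k}\big)&\le CkN^{-1/2},\label{main2}\\
\sup_{t\ge0}\BE|V^i_t-\OV^i_t|^2&\le CN^{-\theta}.\label{main3}
\end{align}
If $\Gamma=\SS^{d-1}$, $d\ge4$ and $2\lambda>(d-1)\sigma^2$, then \eqref{main3} holds with $\theta=1$.

\smallskip\noindent
\textup{(II)} Suppose that $\rho_t$ does not reach consensus. Then there is $c>0$ such that, for all $N\ge N_0$,
\[
\liminf_{t\to\infty}\BE|V^i_t-\OV^i_t|^2\ge c,\qquad\liminf_{t\to\infty}\sup_{\Lip(\phi)\le1}\BE|\la\rho^N_t-\rho_t,\phi\ra|\ge c.
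\]
\end{theorem}

\begin{remark}
The rate in \eqref{main1} is already attained at $t=0$ unless $\phi$ is constant $\rho_0$-almost everywhere. By Lemma \ref{lemtrap}, case \textup{(I)} includes all data with small variance. It also includes the setting of Theorem \ref{thmalpha}, because \eqref{hess} implies $2\lambda>(d-1)\sigma^2$. In that setting, for every $\alpha\ge\alpha_0$,
\[
\sup_{t\ge0}\|M(\rho^N_t)-v^*\|_q\le\eta+C_qN^{-1/2},
\]
and on spheres with $d\ge4$ the estimate \eqref{old} holds with a constant independent of $T$.
\end{remark}

\begin{example}
Case \textup{(II)} does occur. Let $\Gamma=\SS^{d-1}$, let $\EE$ be even, for instance a quadratic form, and let $\rho_0$ be uniform. By uniqueness $\rho_t$ is invariant under $v\mapsto-v$, so $\Var(\rho_t)=1$ for all $t$. Hence \eqref{old} cannot be made uniform in time without a hypothesis on the data.
\end{example}

\begin{proof}[Proof of Theorem \ref{thmmain}]
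Write $\xi_t=\rho^N_t-\rho_t$ and $m_t=M(\rho_t)$, and let $Q_{s,t}$ be associated with this path $m$. Steps 1--7 prove (I), and Step 8 proves (II). In Steps 1--7 the constants may depend on $\rho_0$, and we may assume that $N$ is large.

$\bullet$ \textit{Step 1: the setting.} Let $z$ be the point in \eqref{decay} and $r=r_z$. Fix $q\ge2$. Set
\[
\ell_k=\max\{\ell_0\vartheta^k,N^{-1/8}\},\qquad t_k=t_0+kT,\qquad K=\lceil\Lambda\log N\rceil,
\]
where the constant $\Lambda$ is chosen in Step 5. By \eqref{decay} we can choose $\vartheta\in[1/2,1)$ and $t_0$, independent of $N$, such that
\begin{equation}\label{setup}
\la\rho_t,r^2\ra\le\ell_k^2/2\quad\text{and}\quad|m_t-z|\le\ell_k\qquad\text{for }t\ge t_k.
\end{equation}
Note that $\sum_{k\le K}\ell_k^{p-1}$ is bounded uniformly in $N$.

Let $G_{-1}=\Omega$, and let $G_k$ be the event that $\la\rho^N_{t_j},r^2\ra\le\ell_j^2$ for all $j\le k$. Define
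\[
A_k=\sup_{[f]_{\ell_k}\le1}\big\|\mathbf 1_{G_{k-1}}\la\xi_{t_k},f\ra\big\|_{4q},\qquad D_k=\big\|\mathbf 1_{G_{k-1}}\la\xi_{t_k},v\ra\big\|_{4q}.
\]
The supremum is over deterministic functions and stands outside the norm. Lemma \ref{lemfinite} gives $A_0+D_0\le CN^{-1/2}$.

$\bullet$ \textit{Step 2: one time step.} Fix $k$, and write $\ell=\ell_k$ and $\|\cdot\|_*=\|\mathbf 1_{G_k}\cdot\|_{4q}$. For $t\in[t_k,t_{k+1}]$, let
\[
\mu_t=\Phi_{t-t_k}\rho^N_{t_k},\qquad\delta_t=M(\mu_t)-m_t.
\]
On $G_k$, \eqref{growth} gives $\la\mu_t,r^2\ra+|M(\mu_t)-z|^2\le C\ell^2$. Lemma \ref{lemfinite}, applied conditionally at time $t_k$, gives
\begin{equation}\label{fresh}
\|\la\rho^N_t-\mu_t,f\ra\|_*\le C\Lip(f)\,\ell N^{-1/2}.
\end{equation}

To compare $\mu_t$ with $\rho_t$, fix a realization of $\rho^N_{t_k}$ in $G_k$. Let $X$ and $X'$ solve \eqref{linear} driven by $M(\mu_t)$ and by $m_t$ respectively. They use the same auxiliary Brownian motion and the same initial value at time $t_k$, which has law $\rho^N_{t_k}$. Then
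\[
\la\mu_t-\rho_t,f\ra=\la\xi_{t_k},Q_{t_k,t}f\ra+\BE[f(X_t)-f(X'_t)],
\]
where the expectation is over the auxiliary variables. Both $r(X_t)$ and $r(X'_t)$ have $L^2$ norm at most $C\ell$. By \eqref{incr}, H\"older's inequality and \eqref{stab}, the last term is at most $C[f]_\ell(\int_{t_k}^t|\delta_s|^2ds)^{1/2}$ in absolute value. Minkowski's inequality now gives
\begin{equation}\label{key}
\|\la\mu_t-\rho_t,f\ra\|_*\le A_k[Q_{t_k,t}f]_\ell+C[f]_\ell\Big(\int_{t_k}^t\|\delta_s\|_*^2\,ds\Big)^{1/2}.
\end{equation}
We apply this to the functions $\psi_l$ in \eqref{Mlip}, and use the first bound of Lemma \ref{lemcontr} and Gronwall's inequality. The result is
\begin{equation}\label{crude}
\|\delta_t\|_*\le CA_k,\qquad\|\la\mu_t-\rho_t,f\ra\|_*\le CA_k[f]_\ell.
\end{equation}

$\bullet$ \textit{Step 3: the mean is almost conserved.} Consider \eqref{cov} for $\mu_t$ and for $\rho_t$. The function $(v-z)\omega_z$ has gradient $O(r)$, so by \eqref{small} its seminorm $[\cdot]_\ell$ is $O(\ell^{p-1})$. On $G_k$, all three averages in the numerator of \eqref{cov} are $O(\ell)$ for both measures. Subtracting the two identities and using \eqref{crude}, we get
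\begin{equation}\label{gap}
\|\delta_t-(\bar\mu_t-\bar\rho_t)\|_*\le C\ell^{p-1}A_k.
\end{equation}
By \eqref{F},
\begin{align*}
F(\mu_t)-F(\rho_t)={}&\lambda P(z)\big(\delta_t-(\bar\mu_t-\bar\rho_t)\big)+\la\mu_t-\rho_t,b_z(\cdot,m_t)\ra\\
&+\la\mu_t,b_z(\cdot,M(\mu_t))-b_z(\cdot,m_t)\ra.
\end{align*}
By \eqref{bz} and \eqref{small}, the deterministic function $b_z(\cdot,m_t)$ has seminorm $O(\ell^{p-1})$. The last term is at most $C\ell|\delta_t|$ on $G_k$. Hence $\|F(\mu_t)-F(\rho_t)\|_*\le C\ell^{p-1}A_k$. Integrating in time and using \eqref{gap}, we obtain
\begin{equation}\label{fine}
\max\big\{\|\bar\mu_t-\bar\rho_t\|_*,\ \|\delta_t\|_*\big\}\le D_k+C\ell^{p-1}A_k.
\end{equation}

$\bullet$ \textit{Step 4: the recursion.} Let $[f]_{\ell_{k+1}}\le1$. Since $\ell_{k+1}\ge\ell_k/2$, we have $[f]_{\ell_k}\le2$. Lemma \ref{lemcontr} and \eqref{setup} then give $[Q_{t_k,t_{k+1}}f]_{\ell_k}\le1/2$. Also $\ell_k\Lip(f)\le C$ by \eqref{small}. From \eqref{fresh}, \eqref{key} and \eqref{fine} we deduce, with a constant $C_1$,
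\begin{align*}
A_{k+1}&\le\tfrac12A_k+C_1D_k+C_1N^{-1/2}+C_1\ell_k^{p-1}A_k,\\
D_{k+1}&\le D_k+C_1\ell_k^{p-1}(A_k+N^{-1/2}).
\end{align*}
Thus $E_k=\max\{A_k,4C_1D_k,4C_1N^{-1/2}\}$ satisfies $E_{k+1}\le(1+C\ell_k^{p-1})E_k$. It follows that
\[
A_k\le CN^{-1/2}\qquad\text{for all }k\le K.
\]

On $G_{k-1}\setminus G_k$ we have $\la\xi_{t_k},r^2\ra\ge\ell_k^2/2\ge N^{-1/4}/2$ by \eqref{setup}. Markov's inequality therefore gives
\begin{equation}\label{bad}
\BP(G_K^c)\le C(K+1)N^{-q}\le CN^{-q/2}.
\end{equation}
Together with \eqref{fresh} and \eqref{crude}, this proves the bound in \eqref{main1} for $t_0\le t\le t_K$. For $t\le t_0$ it is contained in Lemma \ref{lemfinite}.

$\bullet$ \textit{Step 5: times beyond $t_K$.} On $G_k$ we have $S(\rho^N_{t_k})\le\ell_0^p\le s_0$. Iterating Lemma \ref{lemstep} gives $\BE[\mathbf 1_{G_K}S(\rho^N_{t_K})]\le C2^{-K}$. Let $t\ge t_K$ and $\Lip(\phi)\le1$. By Lemma \ref{lemtrap}(ii) and the boundedness of $\Gamma$,
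\[
\BE|\la\rho^N_t-\rho^N_{t_K},\phi\ra|^q\le C\,\BE|\la\rho^N_t-\rho^N_{t_K},\phi\ra|\le C2^{-K/2}+C\,\BP(G_K^c).
\]
By \eqref{decay}, $|\la\rho_t-\rho_{t_K},\phi\ra|^q\le Ce^{-cK}$. If $\Lambda$ is large enough, both bounds are $O(N^{-q/2})$. This completes the proof of \eqref{main1}. In particular, by \eqref{Mlip},
\begin{equation}\label{Merr}
\sup_{t\ge0}\|M(\rho^N_t)-m_t\|_2\le CN^{-1/2}.
\end{equation}

$\bullet$ \textit{Step 6: proof of \eqref{main2} and \eqref{main3}.} We iterate Lemma \ref{lemcontr} with $\ell=\ell_0$ after time $t_0$, and use \eqref{stab} on the remaining bounded intervals. This gives
\begin{equation}\label{Lipdecay}
\Lip(Q_{s,t}f)\le Ce^{-c(t-s)}\Lip(f),\qquad0\le s\le t.
\end{equation}

For integers $j\ge0$, let $V^{i,j}$ agree with $V^i$ up to time $j$ and solve \eqref{linear}, driven by $m$ and $B^i$, afterwards. Then $V^{i,0}=\OV^i$, and $V^{i,j}_t=V^i_t$ for $j\ge t$. Fix $t$, and put $s_j=\min\{j+1,t\}$ for $j<t$. By \eqref{stab} and \eqref{Merr},
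\begin{equation}\label{hybrid}
\|V^{i,j+1}_{s_j}-V^{i,j}_{s_j}\|_2\le CN^{-1/2}.
\end{equation}
On $[s_j,t]$ both processes follow the linear dynamics, independently for different $i$.

Let $\Psi$ be $1$-Lipschitz in each of its $k$ variables. By \eqref{Lipdecay}, the function $Q_{s,t}^{\otimes k}\Psi$ is $Ce^{-c(t-s)}$-Lipschitz in each variable. Hence
\[
\big|\BE\Psi\big((V^{i,j+1}_t)_{i\le k}\big)-\BE\Psi\big((V^{i,j}_t)_{i\le k}\big)\big|\le Cke^{-c(t-s_j)}N^{-1/2}.
\]
Summation over $j$ and Kantorovich duality give \eqref{main2}.

By exchangeability, \eqref{main1} and \eqref{decay},
\[
\BE|V^i_t-\OV^i_t|^2\le2\,\BE\la\rho^N_t,r^2\ra+2\la\rho_t,r^2\ra\le Ce^{-ct}+CN^{-1/2}.
\]
We use this bound for $t\ge\varepsilon\log N$ and \eqref{old} for $t\le\varepsilon\log N$. With a small $\varepsilon$, this proves \eqref{main3}.

$\bullet$ \textit{Step 7: the sphere.} Let $\Gamma=\SS^{d-1}$ with $n\ge3$, and write $\lambda=n\sigma^2(\beta+\frac12)$ with $\beta>0$. We claim that two solutions of \eqref{linear}, started at time $s$ from $x$ and $y$ and driven by $m$ and the same Brownian motion, satisfy
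\begin{equation}\label{sync}
\|X_t-Y_t\|_2\le Ce^{-c(t-s)}|x-y|.
\end{equation}
Given this, \eqref{hybrid} yields $\|V^{i,j+1}_t-V^{i,j}_t\|_2\le Ce^{-c(t-s_j)}N^{-1/2}$, and summing over $j$ gives $\theta=1$.

Let $\mathcal L$ be the generator of the pair $(X,Y)$ at a given value $m$, $|m|\le1$. Put
\[
Z=x-y,\quad a=|x-m|,\quad a'=|y-m|,\quad w=1-z\cdot x\in[0,2],\quad h(x)=e^{-\beta z\cdot x}.
\]
Let $\mathcal R$ denote terms of size $O((|Z|+|m-z|)|Z|^2)$. On the sphere $b(x,m)=\lambda P(x)m-\frac{\sigma^2}2na^2x$, and $\operatorname{tr}P(x)P(y)=n-1+(x\cdot y)^2$. It\^o's formula gives
\[
\mathcal L|Z|^2=-\lambda(x+y)\cdot m\,|Z|^2+\sigma^2\Big(n(x\cdot y)(a-a')^2-aa'(n-1-x\cdot y)|Z|^2\Big).
\]
Since $x\cdot(x-m)\ge a^2/2$, we have $|\nabla_\Gamma a|^2\le1-a^2/4$. Also $a^2=2w+O(|m-z|)$. It follows that $(a-a')^2\le(1-w/2)|Z|^2+\mathcal R$, and so
\[
\mathcal L|Z|^2\le\Big(-2\lambda(1-w)+\sigma^2\big(n(1-w/2)-2(n-2)w\big)\Big)|Z|^2+\mathcal R.
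\]
Next, $|P(x)z|^2=w(2-w)$ and $\Delta_\Gamma(z\cdot x)=-n(1-w)$, so that
\[
L_zh=h\Big(-\lambda\beta w(2-w)+\sigma^2w\big(\beta^2w(2-w)+n\beta(1-w)\big)\Big).
\]
Finally, $a(a-a')=-m\cdot Z+O(|Z|^2)$. The cross-variation of $h(X)$ and $|X-Y|^2$ is therefore
\begin{align*}
2\sigma^2a\big(aP(x)Z-a'P(y)Z\big)\cdot\nabla_\Gamma h&=2\sigma^2\beta h\,(Z\cdot P(x)z)^2+\mathcal R\\
&\le2\sigma^2\beta h\,w(2-w)|Z|^2+\mathcal R.
\end{align*}
Adding the three contributions, we find $\mathcal L(h|Z|^2)\le\sigma^2\mathcal G(w)h|Z|^2+\mathcal R$, with
\[
\mathcal G(w)=(2-w)\beta\Big(2w-\frac n2(2-w)-\beta w(n-w)\Big)-\Big(\frac{3n}2-4\Big)w.
\]
For fixed $\beta$ and $w$ this expression is nonincreasing in $n$, so we may bound it by its value at $n=3$. We have $\mathcal G(0)<0$. For $0<w\le1$,
\[
\mathcal G(w)\le(2-w)w\beta\big(\tfrac12-2\beta\big)-\frac w2\le\frac w{16}-\frac w2<0.
\]
For $1<w\le2$,
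\[
\mathcal G(w)\le(2-w)w\beta\big(2-(3-w)\beta\big)-\frac w2\le w\Big(\frac{2-w}{3-w}-\frac12\Big)<0.
\]
Hence $\mathcal G\le-c$ on $[0,2]$.

Since $m_t\to z$, for all $s$ beyond a fixed time we have $\mathcal L(h|Z|^2)\le-ch|Z|^2+C|Z|^3$. With \eqref{stab}, this yields
\[
\|X_t-Y_t\|_2\le Ce^{-c(t-s)}|x-y|+C_{t-s}|x-y|^{3/2}.
\]
Divide a shortest arc from $x$ to $y$ into $J$ equal pieces. Apply this inequality to each piece, use the triangle inequality, and let $J\to\infty$. The last term disappears, which proves \eqref{sync} for such $s$. Smaller values of $s$ are covered by \eqref{stab}.

$\bullet$ \textit{Step 8: proof of \textup{(II)}.} By Lemma \ref{lemtrap}(i) we have $S(\rho_t)>s_0$ for all $t$, and hence $\Var(\rho_t)\ge c$. On the other hand, $\BE\Var(\rho^N_t)\to0$ by Theorem \ref{thmparticle}. Thus $\|V^1_t-V^2_t\|_2\to0$, while $\|\OV^1_t-\OV^2_t\|_2^2=2\Var(\rho_t)$. The first bound follows from the triangle inequality and exchangeability. Since $\Var(\mu)=\la\mu,|v|^2\ra-|\bar\mu|^2$, we also have
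\[
\Var(\rho_t)-\BE\Var(\rho^N_t)\le C\sup_{\Lip(\phi)\le1}\BE|\la\xi_t,\phi\ra|,
\]
which gives the second bound.
\end{proof}

\begin{remark}
The constants in \textup{(I)} depend on $\Gamma$, $\EE$, $\alpha$, $\lambda$, $\sigma$ and $\rho_0$, and we have not made them explicit. In particular, the proof does not give a polynomial dependence on $\alpha$ or on $d$.
\end{remark}

\section{Conclusions}

For $2\lambda>(d-2)\sigma^2$ we characterized the data for which CBO on a closed hypersurface has a uniform-in-time mean-field limit. They are exactly those for which the mean-field solution reaches consensus, and for all of them observables converge at the Monte Carlo rate. On the sphere, this range of parameters is the whole consensus regime, up to its endpoint.

Some questions are left open. We do not treat the endpoint $2\lambda=(d-2)\sigma^2$. For stronger noise we do not decide when the limit is uniform in time. The exponent $\theta=1$ for the synchronous coupling is proved only on spheres with $d\ge4$ and $2\lambda>(d-1)\sigma^2$, and we do not claim it in general. Finally, we do not know whether \eqref{hess} can be replaced by \eqref{noise} at every nondegenerate minimizer.

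\section{Appendix}

The following classical estimate is used in Lemma \ref{lemcontr}; see \cite[Chapter III, \S11]{LSU}. Its constant involves no modulus of continuity in time.

\begin{theorem}[Interior gradient estimate]\label{thmgrad}
Let $\mathcal B$ be the unit ball of $\RR^n$. Let $a=(a^{ij})$ and $b=(b^i)$ be continuous on $[0,1]\times\overline{\mathcal B}$ and smooth in $x$, with $K^{-1}I\le a\le KI$ and $|\nabla_xa|+|b|\le K$. Then every bounded solution of
\[
\partial_tu+\sum_{i,j}a^{ij}\partial_{ij}u+\sum_ib^i\partial_iu=0\qquad\text{in }[0,1)\times\mathcal B
\]
satisfies $|\nabla u(0,0)|\le C(n,K)\sup|u|$.
\end{theorem}

In Lemma \ref{lemcontr} the function $u$ is continuous and $u(t,X_t)$ is a martingale. On a cylinder where $L_{m_t}$ is elliptic, It\^o's formula identifies $u$ with the solution of the Dirichlet problem having the same boundary values, so the theorem applies to it.

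\end{document}
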